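# The minimal field of definition and the split forms of the fusion categories $\mathcal C(\mathfrak g,k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galindo proved that the fusion category $\mathcal C(\mathfrak g,k)$ has a split form over $\mathbb Q(q+q^{-1})$. For every simple Lie algebra and every level, we determine exactly which subfields of $\mathbb C$ carry a split form, and we classify the split forms over each of them. We also compute the soft tensor autoequivalences of $\mathcal C(\mathfrak g,k)$ in all types, including the open types $D$, $E$ and $F$. The main tool is a nonvanishing theorem for certain $6j$-symbols.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with lacing number $r^\vee$ and dual Coxeter number $h^\vee$, and let $k\ge1$. Put
$$\ell=r^\vee(k+h^\vee),\qquad q=e^{\pi i/\ell},\qquad \mathbb Q_m=\mathbb Q(\cos(2\pi/m)).$$
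Let $\mathcal C=\mathcal C(\mathfrak g,k)$ be the associated fusion category. A *split form* of $\mathcal C$ over a field $\mathbb F\subset\mathbb C$ is a fusion category over $\mathbb F$ whose simple objects have endomorphism ring $\mathbb F$, together with an identification of its complexification with $\mathcal C$. One exists if and only if the $6j$-symbols can be chosen in $\mathbb F$ [G, Proposition 2.2]. Two split forms are *equivalent* if some $\mathbb F$-linear tensor equivalence between them preserves the labels of the simple objects.

### Previous results

Galindo [G, Theorem 3.7] proved that $\mathcal C$ always has a split form over $\mathbb Q_{2\ell}$. This is the best general result I know. Real $6j$-symbols in the self-dual cases were obtained independently in [BHP]. Gannon and Schopieray [GS] computed the fields generated by the dimensions of objects. Reconstruction theorems describe the dependence on $q$ in type $A$ [KW], for the orthogonal and symplectic tensor categories [TW], and in type $G_2$ [MW].

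Uniqueness of forms is governed by the group $\operatorname{Aut}^1(\mathcal C)$ of *soft* autoequivalences, that is, of tensor structures on the identity functor up to isomorphism. Neshveyev and Tuset [NT] computed its analogue for $q$ not a root of unity. Edie-Michell [EM] proved that $\operatorname{Aut}^1(\mathcal C)=1$ in types $A,B,C,G$ and left the other types open. Galindo deduced that the split real form is unique in types $A,B,C,G$. He constructed two real forms in type $D_{2m}$, and left their number open in types $D,E,F$ [G, §3.5].

### New results

Call $\mathfrak g$ **odd** if it has type $A_n$ or $B_n$ with $n$ odd, type $D_n$ with $4\nmid n$, or type $E_7$. Otherwise call it **even**. Define
$$K(\mathfrak g,k)=\begin{cases}\mathbb Q_{\ell}&\text{if $\mathfrak g$ is even},\\ \mathbb Q_{2\ell}&\text{if $\mathfrak g$ is odd},\end{cases}$$
except for the following *exceptional pairs*.

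| $(\mathfrak g,k)$ | $K(\mathfrak g,k)$ |
|---|---|
| types $A,D,E$ with $k=1$ | $\mathbb Q$ |
| $(B_n,1)$, $(E_8,2)$ | $\mathbb Q(\sqrt2)$ |
| $(F_4,1)$, $(G_2,1)$ | $\mathbb Q(\sqrt5)$ |
| $(E_7,2)$ | $\mathbb Q(\sqrt2,\sqrt5)$ |
| $(E_8,3)$ | $\mathbb Q_{11}$ |

**Theorem A.** *The category $\mathcal C(\mathfrak g,k)$ has a split form over $\mathbb F\subset\mathbb C$ if and only if $\mathbb F\supset K(\mathfrak g,k)$.*

**Theorem B.** *Let $\mathbb F\supset K(\mathfrak g,k)$. If $\mathfrak g$ is not of type $D_{2m}$, the split $\mathbb F$-form is unique up to equivalence. In type $D_{2m}$, the equivalence classes are in bijection with $\mathbb F^\times/(\mathbb F^\times)^2$. In particular, there are exactly two split real forms in type $D_{2m}$, and exactly one in every other type.*

**Theorem C.** *Let $P\supset Q$ be the weight and root lattices. For all $\mathfrak g$ and $k$,*
$$\operatorname{Aut}^1(\mathcal C(\mathfrak g,k))\cong H^2(P/Q,\mathbb C^\times).$$
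*This group has order two in type $D_{2m}$ and is trivial otherwise.*

Theorem A replaces Galindo's field by the smallest possible one. The field is strictly smaller at every level in types $B_{2m},C_n,F_4$, and whenever $\ell$ is even in types $A_{2m},D_{4m},E_6,E_8,G_2$. For example, $\mathcal C(\mathfrak{sl}_3,3)$ has rational $6j$-symbols, and it is the only non-pointed $\mathcal C(\mathfrak g,k)$ that does.

The minimal field is not always the dimension field of [GS]. It is twice as large in type $D_{4m+1}$ at every even level $k\ge4$. For $\mathfrak{so}_N$ at level two its degree is unbounded, although the dimension field is at most quadratic.

Theorem C is new in types $D,E,F$. Its proof does not use [EM].

### Sources of the methods

Galindo's theorem is an input to Theorems A and B. Lemma 3 uses the dynamical Weyl group construction of Tarasov–Varchenko and Etingof–Varchenko [EV]. Lemma 2 is a statement of Parthasarathy–Ranga Rao–Varadarajan type. The use of Cartan components in §4 follows [NT]. Section 6 uses the Frenkel–Kac sign cocycle. The relation between $q\mapsto-q$ and associator twists appears for classical types in [KW] and [M].

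## 2. Conventions and quoted facts

Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki. Short roots have squared length $2$, and in the simply laced case all roots are short. Write $d_i=(\alpha_i,\alpha_i)/2$ and $\mu_i=\langle\mu,\alpha_i^\vee\rangle$. Let $W$ be the Weyl group and $\vartheta$ the highest short root. The set of dominant weights of level at most $k$ is
$$\Lambda=\{\lambda\in P:\ 0<(\lambda+\rho,\alpha)<\ell\ \text{ for all roots }\alpha>0\}.\tag{1}$$

We use Lusztig's divided-power quantum group [L], with parameter $v$ and coproduct
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=1\otimes F_i+F_i\otimes K_i^{-1}.$$
Modules are $P$-graded, and $K_i$ acts on the weight space $M[\mu]$ by $v^{(\alpha_i,\mu)}$. Put $[n]_i=(v^{nd_i}-v^{-nd_i})/(v^{d_i}-v^{-d_i})$. Let $U$ be the specialization at $v=q$. The following facts are standard; see [AP] and [BK, §3.3].

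**(F1)** The category $\mathcal C$ is the quotient of the category of tilting $U$-modules by the morphisms that factor through sums of indecomposable tilting modules with highest weights outside $\Lambda$. Its simple objects are the Weyl modules $V_\lambda$, $\lambda\in\Lambda$. These are simple $U$-modules.

**(F2)** The fusion space $H_{\lambda\mu}^\nu=\operatorname{Hom}_{\mathcal C}(V_\nu,V_\lambda\otimes V_\mu)$ has dimension
$$\sum_{w}\operatorname{sgn}(w)\dim V_\mu[\,w(\nu+\rho)-(\lambda+\rho)\,].$$
Here $w$ runs over the group generated by the reflections in the hyperplanes $(x,\alpha)\in\ell\mathbb Z$. Summing over $W$ alone gives the classical multiplicity.

**(F3)** The category $\mathcal C$ is ribbon, with braiding $c$ and twists $\theta_\lambda=q^{2C(\lambda)}$, where $C(\lambda)=\frac12(\lambda,\lambda+2\rho)$. Its Frobenius–Perron dimensions are given by the quantum Weyl formula.

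For $\beta\in P$ let $\bar\beta$ be its dominant $W$-conjugate. If $\bar\beta\in\Lambda$, write $V_\beta=V_{\bar\beta}$. If $\lambda,\nu\in\Lambda$, then $\overline{\nu-\lambda}\in\Lambda$, because $|\langle\nu-\lambda,\alpha^\vee\rangle|\le k$ for every long root $\alpha$.

**Lifting.** Let $R$ be the localization of $\mathbb C[v]$ at $(v-q)$. Each $V_\beta$ has its standard $R$-form, whose generic fibre is simple. We use the same symbol for all three modules. For $w\in W$, let $x_{w\beta}$ generate the weight space $V_\beta[w\beta]$ over $R$.

The intertwiners between tensor products of $R$-forms constitute a saturated submodule of the module of all $R$-linear maps. Their reductions at $v=q$ therefore span a space of $U$-maps whose dimension is the classical one.

**Symmetries.** For $\sigma\in\operatorname{Aut}(\mathbb C)$, a *$\sigma$-symmetry* is a family of $\sigma$-semilinear bijections of the fusion spaces that fixes the unit isomorphisms and commutes with the associativity maps. Let $\Sigma\subset\operatorname{Aut}(\mathbb C)$ be the group of those $\sigma$ that admit one. A split $\mathbb F$-form gives $\operatorname{Aut}(\mathbb C/\mathbb F)\subset\Sigma$.

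The linear symmetries form an algebraic group $\mathcal G$. They are the normalized tensor structures on the identity functor. They act on the morphism spaces between tensor products of simple objects, compatibly with composition and tensor product.

For $u:\Lambda\to\mathbb C^\times$ with $u_0=1$, the *coboundary* $\delta u\in\mathcal G$ acts on $H_{\lambda\mu}^\nu$ by $u_\lambda u_\mu/u_\nu$. The coboundaries form a connected subgroup $\mathcal G^0$, and $\operatorname{Aut}^1(\mathcal C)=\mathcal G/\mathcal G^0$.

Since $\mathcal C(E_8,1)=\operatorname{Vec}$, we exclude this case from now on.

## 3. A nonvanishing theorem

If $P\ne Q$, let $S$ be the set of nonzero minuscule dominant weights. If $P=Q$, that is, in types $E_8,F_4,G_2$, let $S=\{\vartheta\}$. In both cases $S\subset\Lambda$, and
$$|\langle\gamma,\alpha^\vee\rangle|\le1\qquad\text{for $\gamma\in WS$ and all roots }\alpha\ne\pm\gamma .\tag{2}$$

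The *leading term* of an intertwiner $\phi:V_\nu\to V_\lambda\otimes M$ is the vector $\langle\phi\rangle\in M[\nu-\lambda]$ defined by
$$\phi(x_\nu)=x_\lambda\otimes\langle\phi\rangle+(\text{terms whose first factor has lower weight}).$$
We use the same terminology for Verma modules.

At $v=q$, the map $\phi\mapsto\langle\phi\rangle$ is injective. Indeed, take a nonzero component of $\phi(x_\nu)$ whose first factor has maximal weight. It is killed by all $E_i^{(n)}\otimes1$ with $n>0$. Since $V_\lambda$ is simple, that weight is $\lambda$.

**Lemma 1.**

(a) *Let $\lambda,\nu\in\Lambda$ and $\beta=\nu-\lambda$. Then $V_\nu$ has multiplicity one in $V_\lambda\otimes V_\beta$, both classically and in $\mathcal C$. There is an intertwiner $\phi_{\lambda\nu}:V_\nu\to V_\lambda\otimes V_\beta$ over $R$ with leading term $x_\beta$, and it spans the fusion space.*

(b) *Let $P=Q$ and $V=V_\vartheta$. There are vectors $h_i\in V[0]$, indexed by the short simple roots, with the following property. For each $\lambda\in\Lambda$, the space $\operatorname{Hom}_U(V_\lambda,V_\lambda\otimes V)$ has a basis $\{z_{\lambda,i}:\alpha_i\text{ short},\ \lambda_i>0\}$ with $\langle z_{\lambda,i}\rangle=h_i$.*

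*Proof.* (a) The points $\lambda+\rho$ and $\nu+\rho$ lie in the same open alcove. Hence
$$|w(\nu+\rho)-(\lambda+\rho)|>|\beta|\qquad(w\neq1).\tag{3}$$
All weights of $V_\beta$ have length at most $|\beta|$, so both multiplicities equal one by (F2). By injectivity of leading terms, the space of $U$-maps is also one-dimensional, and a generator has nonzero leading term. It lifts to $R$ by §2.

(b) The dimension of $V[0]$ is the number of short simple roots. Since $V$ has no invariant vector, the map
$$(E_j)_j:V[0]\longrightarrow\bigoplus_{\alpha_j\text{ short}}V[\alpha_j]$$
is injective, hence bijective. Choose $h_i$ such that $E_jh_i\ne0$ exactly when $j=i$.

If $\lambda_j=0$, then $V_\lambda[\lambda-\alpha_j]=0$, and so $E_j$ kills every leading term. The leading terms therefore lie in the span of the $h_i$ with $\lambda_i>0$.

It remains to check that the classical multiplicity is the number of these $i$. In (F2), an element $w\in W\setminus\{1\}$ contributes only if $w(\lambda+\rho)=\lambda+\rho-\alpha$ for a short root $\alpha$. Comparing lengths gives $\langle\lambda+\rho,\alpha^\vee\rangle=1$. Thus $\alpha=\alpha_j$, $\lambda_j=0$ and $w=s_j$. Each such $j$ contributes $-1$, as required. ∎

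**Lemma 2.** *Let $\gamma\in WS$ and $\bar\beta,\overline{\beta+\gamma}\in\Lambda$. Suppose that $\beta+t\gamma$ is antidominant for all small $t\ge0$. Then there is an intertwiner $p:V_\beta\otimes V_\gamma\to V_{\beta+\gamma}$ over $R$ with $p(x_\beta\otimes x_\gamma)\in R^\times x_{\beta+\gamma}$.*

*Proof.* At $v=q$ we have $V_\beta\otimes V_\gamma=U^+(x_\beta\otimes V_\gamma)$, because $x_\beta$ is a lowest weight vector. Hence for every nonzero $U$-map $p$ to the simple module $V_{\beta+\gamma}$,
$$p(x_\beta\otimes V_\gamma)\ \text{ contains the lowest weight vector of }V_{\beta+\gamma}.\tag{4}$$

Suppose first that $\beta+\gamma$ is antidominant. Then $\overline{\beta+\gamma}-\bar\beta\in W\gamma$, so the classical multiplicity is one by Lemma 1(a). Choose $p$ over $R$ with nonzero reduction and apply (4).

Otherwise $\beta_i+\gamma_i>0$ for some $i$. The hypothesis forces $\beta_i\le-1$, and hence $\gamma_i\ge2$. By (2), we have $P=Q$, $\gamma=\alpha_i$ and $\beta_i=-1$. Thus $\beta+\gamma=s_i\beta$ and $V_{\beta+\gamma}=V_\beta$.

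By (4), a $U$-map $p$ is determined by the functional $p(x_\beta\otimes\cdot\,)$ on $V_\vartheta[0]$. This space has the basis $F_jx_{\alpha_j}$, with $\alpha_j$ short. Moreover,
$$p(x_\beta\otimes F_jx_{\alpha_j})=F_j\,p(x_\beta\otimes x_{\alpha_j}),$$
which vanishes if $\beta_j=0$. By the multiplicity count in Lemma 1(b), the values for the remaining $j$ can be prescribed arbitrarily, and $p$ lifts to $R$. Choose the value for $j=i$ to be nonzero. ∎

We now pass to Verma modules over $\mathbb C(v)$. For $y\in W$ and $\lambda\in\Lambda$, let $M_y(\lambda)$ have highest weight $y(\lambda+\rho)-\rho$ and generator $m^y_\lambda$. We use Harish-Chandra's theorem [J, Ch. 6]: Verma modules with integral highest weights $\xi,\xi'$ have the same central character exactly when $\xi'+\rho\in W(\xi+\rho)$.

Fix $w\in W$ and reach it from $1$ by length-increasing steps $y\mapsto s_iy$. At each step embed $M_{s_iy}(\lambda)\subset M_y(\lambda)$ by
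$$m_\lambda^{s_iy}=F_i^{(a)}m_\lambda^y,\qquad a=\langle y(\lambda+\rho),\alpha_i^\vee\rangle .$$
By (1) we have $0<d_ia<\ell$, so $[a]_i\in R^\times$.

**Lemma 3.** *Let $\lambda,\nu\in\Lambda$ and $\beta=\nu-\lambda$. The space $\operatorname{Hom}(M_1(\nu),M_1(\lambda)\otimes V_\beta)$ is spanned by a lift $\Phi_{\lambda\nu}$ of $\phi_{\lambda\nu}$. It restricts to a map $M_w(\nu)\to M_w(\lambda)\otimes V_\beta$ whose leading term lies in $R^\times x_{w\beta}$.*

*Proof.* The module $M_y(\lambda)\otimes V_\beta$ has a Verma filtration indexed by the weights of $V_\beta$. By (3), exactly one factor has the central character of $\nu$. The direct summand with that generalized central character is therefore a copy of $M_y(\nu)$. For $y=1$ this gives the first assertion and the leading term $x_\beta$.

Consider a step $y\mapsto s_iy$, and put $b=\langle y(\nu+\rho),\alpha_i^\vee\rangle$. The summand for $s_iy$ is contained in the summand for $y$. Its highest weight space in $M_y(\nu)$ is the line spanned by $F_i^{(b)}m^y_\nu$. By induction, $\Phi_{\lambda\nu}$ thus maps $M_{s_iy}(\nu)$ onto the summand for $s_iy$.

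To follow the leading term, rescale by a unit so that it is $x=x_{y\beta}$ at stage $y$. Write $m=m^y_\lambda$, and project the first factor of $\Phi_{\lambda\nu}(m_\nu^y)$ onto the span of the vectors $F_i^{(j)}m$. This projection commutes with $E_i$ and $F_i$. It gives a vector
$$\eta=\sum_{j\ge0}F_i^{(j)}m\otimes \eta_j,\qquad \eta_0=x,\qquad E_i\eta=0 .$$
The new leading term is the coefficient of $F_i^{(a)}m$ in $F_i^{(b)}\eta$. Note that $\langle y\beta,\alpha_i^\vee\rangle=b-a$. Write $\doteq$ for equality up to a sign and a power of $v$.

If $b\ge a$, then $\eta_j=0$ for $j>0$, because $y\beta$ is extremal. The coefficient is $\doteq F_i^{(b-a)}x$.

If $n=a-b>0$, then $\eta_j=0$ for $j>n$. The equation $E_i\eta=0$ gives $[a-j]_i\,\eta_j\doteq E_i\eta_{j-1}$. Only the term $j=n$ contributes to the coefficient, which is therefore
$$\doteq\frac{[a]_i!}{[b]_i!\,[n]_i!}\,\eta_n\doteq\frac{[a]_i!}{[b]_i!\,[n]_i!}\cdot\frac{[b-1]_i!}{[a-1]_i!}\,E_i^nx=\frac{[a]_i}{[b]_i}\,E_i^{(n)}x .$$

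In either case the divided power applied to $x$ generates $V_\beta[s_iy\beta]$ over $R$. Since $[a]_i$ and $[b]_i$ are units, the induction is complete. ∎

**Proposition 4.** *Let $\lambda,\nu,\kappa\in\Lambda$, $\beta=\nu-\lambda$ and $\gamma=\kappa-\nu$. Assume $\gamma\in WS\cup\{0\}$. Then there is a morphism $p:V_\beta\otimes V_\gamma\to V_{\beta+\gamma}$ in $\mathcal C$ such that*
$$(1\otimes p)(\phi_{\lambda\nu}\otimes1)\,\phi_{\nu\kappa}=\phi_{\lambda\kappa}.$$

*Proof.* The case $\gamma=0$ is trivial. Otherwise choose $w\in W$ so that $w(\beta+t\gamma)$ is antidominant for small $t\ge0$. Take $p$ from Lemma 2, applied to $(w\beta,w\gamma)$. By Lemma 3,
$$(1\otimes p)(\Phi_{\lambda\nu}\otimes1)\,\Phi_{\nu\kappa}=s\,\Phi_{\lambda\kappa}$$
for some $s\in\mathbb C(v)$.

Restrict to $M_w(\kappa)$ and compare leading terms. Since $w\beta$ is the lowest weight of $V_\beta$, the image under $\Phi_{\lambda\nu}$ of a vector of $M_w(\nu)$ of non-highest weight has no component along $m^w_\lambda$. So the leading term on the left is a unit multiple of $p(x_{w\beta}\otimes x_{w\gamma})$. Lemmas 2 and 3 now give $s\in R^\times$.

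Pass to the finite-dimensional quotients, specialize at $v=q$, and divide $p$ by $s(q)$. ∎

A *path* of length $n$ is a sequence $\lambda^0,\dots,\lambda^n$ in $\Lambda$ whose steps $\gamma^m=\lambda^m-\lambda^{m-1}$ lie in $WS$. Composing the maps $\phi$ along it gives a morphism
$$\xi:V_{\lambda^n}\to V_{\lambda^0}\otimes X,\qquad X=V_{\gamma^1}\otimes\dots\otimes V_{\gamma^n}.$$
Applying Proposition 4 successively to the triples $(\lambda^0,\lambda^{m-1},\lambda^m)$ proves the following.

**Corollary 5.** *For every closed path there is a morphism $p:X\to\mathbf 1$ with $(1\otimes p)\,\xi\ne0$.*

**Lemma 6.** *Any two elements of $\Lambda$ are joined by a path. An element of $\mathcal G$ that is trivial on all $H^\nu_{\lambda\mu}$ with $\mu\in S$ is trivial.*

*Proof.* The set $WS$ is symmetric and generates $P$, so there is a walk with steps in $WS$ inside $P$. Consider the affine reflection group generated by $W$ and the reflection in the hyperplane of level $k$. The set $\Lambda$ consists of the integral points of its closed fundamental alcove. By (2), each step either lies in a single closed alcove or joins two mirror images. Folding the walk into the fundamental alcove and deleting stationary steps gives a path.

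It follows that every $V_\mu$ embeds in a tensor product $X$ of objects labelled by $S$. An element of $\mathcal G$ as in the statement is trivial on every $\operatorname{Hom}(V_\nu,V_\lambda\otimes X)$. In particular it fixes the embedding $V_\mu\to X$. Hence it is trivial on $H^\nu_{\lambda\mu}$. ∎

## 4. Proof of Theorem C

Let $g\in\mathcal G$, and let $g(\lambda,\nu)$ be its eigenvalue on $\phi_{\lambda\nu}$. The *holonomy* of a path is the product of these numbers over its steps. Corollary 5 has the following consequence.

**(H)** *The holonomy of a closed path is an eigenvalue of $g$ on $\operatorname{Hom}(\mathbf 1,X)$.*

Indeed, $p\mapsto(1\otimes p)\xi$ is a nonzero element of $\operatorname{Hom}(X,\mathbf 1)^*=\operatorname{Hom}(\mathbf 1,X)$. It is an eigenvector with the same eigenvalue as $\xi$.

We first modify $g$ so that
$$g(\lambda,\nu)=1\qquad\text{for all }\lambda,\nu\in S\cup\{0\}.\tag{5}$$

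### 4.1. Normalization when $P\ne Q$

For $a\in P/Q$, let $\varpi_a$ be the element of $S\cup\{0\}$ in the class $a$. The difference $\varpi_{a+b}-\varpi_a$ pairs with every coroot to $0$ or $\pm1$, so it lies in $W\varpi_b$. Put $\psi(a,b)=g(\varpi_a,\varpi_{a+b})$.

Apply Proposition 4 to $(\varpi_a,\varpi_{a+b},\varpi_{a+b+c})$. The map $p$ spans the line dual to $H_{\varpi_b\varpi_c}^{\varpi_{b+c}}$, so $g$ acts on it by $\psi(b,c)^{-1}$. We obtain
$$\psi(a,b)\,\psi(a+b,c)=\psi(b,c)\,\psi(a,b+c).$$
Thus $g\mapsto[\psi]$ is a homomorphism $\mathcal G/\mathcal G^0\to H^2(P/Q,\mathbb C^\times)$.

Conversely, a normalized cocycle $\psi$ defines $g_\psi\in\mathcal G$, acting on $H^\nu_{\lambda\mu}$ by $\psi(\lambda+Q,\mu+Q)$. This gives a section of the homomorphism. Dividing $g$ by $g_\psi$ achieves (5).

### 4.2. Normalization when $P=Q$

Put $V=V_\vartheta$ and $Z_\lambda=H^\lambda_{\lambda\vartheta}$. The weight $\vartheta$ is $\omega_8,\omega_4,\omega_1$ in types $E_8,F_4,G_2$ respectively. By Lemma 1(b), each $Z_{\omega_i}$ has dimension at most one.

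Let $g$ act on $\operatorname{Hom}(\mathbf 1,V\otimes V)$ by $s$, and on $Z_\vartheta$ by $\epsilon$ if that space is nonzero. Bending one leg of $0\ne z\in Z_\vartheta$ gives $z':V\otimes V\to V$ with eigenvalue $\epsilon/s$. Since $z'z\ne0$, we have $\epsilon^2=s$.

A coboundary multiplies $s$ by $u_\vartheta^2$ and $\epsilon$ by $u_\vartheta$. We may therefore assume that $g$ is trivial on $Z_\vartheta$ and on $\operatorname{Hom}(\mathbf 1,V^{\otimes n})$ for $n\le3$. Then (5) holds. By (H), closed paths of length at most three have holonomy one.

**Lemma 7.** *With this normalization, $g$ is trivial on every $Z_\lambda$.*

*Proof.* Let $\alpha_i$ be short, $\lambda_i>0$, and $\mu=\lambda-\omega_i$. By Lemma 1(a), the map $\iota=\phi_{\mu\lambda}:V_\lambda\to V_\mu\otimes V_{\omega_i}$ has a left inverse $\pi$. The map
$$Z_{\omega_i}\to Z_\lambda,\qquad z\mapsto(\pi\otimes1)(1\otimes z)\,\iota$$
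commutes with $g$, because $\iota$ and $\pi$ have inverse eigenvalues. On $U$-maps it preserves leading terms, so it sends $z_{\omega_i,i}$ to $z_{\lambda,i}$.

Consequently $g\,z_{\lambda,i}=\epsilon_i\,z_{\lambda,i}$ in $\mathcal C$, where $\epsilon_i$ is the eigenvalue on $Z_{\omega_i}$. We set $\epsilon_i=1$ if this space is zero or if $\omega_i\notin\Lambda$. We must show that every $\epsilon_i$ equals $1$. This holds when $\omega_i=\vartheta$, which settles type $G_2$.

Suppose that $\epsilon_i\ne1$, and put $\lambda=\omega_i$. Let $\nu\in\Lambda$ be such that $\lambda-\nu$ is a short root and $g$ is trivial on $Z_\nu$. Consider
$$\operatorname{Hom}(V_\lambda,V_\nu\otimes V\otimes V)=\bigoplus_\mu H_{\nu\vartheta}^\mu\otimes H_{\mu\vartheta}^\lambda .$$
Closed paths of lengths two and three have holonomy one, so $g$ acts by $g(\nu,\lambda)$ on every summand with $\mu\ne\lambda$. The summand $\mu=\lambda$ is a line $\mathbb C\xi$ with the different eigenvalue $\epsilon_i\,g(\nu,\lambda)$.

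The object $V\otimes V$ is multiplicity-free, so $g$ fixes $c_{V,V}$. Therefore $T=1\otimes c_{V,V}$ preserves this line, say $T\xi=t\xi$. We have $t^2=\theta_\kappa/\theta_\vartheta^2$ for some summand $V_\kappa$ of $V\otimes V$. Here $\kappa\ne0$, because $\nu\ne\lambda$.

Let $D$ be the double braiding of the first two factors. It acts on $\xi$ by $\theta_\lambda/(\theta_\nu\theta_\vartheta)$. The double braiding of $V_\nu\otimes V$ with $V$ is $TDT$, and it acts on $\xi$ by $\theta_\vartheta^{-1}$. Hence $t^2=\theta_\nu/\theta_\lambda$, which gives
$$C(\lambda)-C(\nu)\equiv2C(\vartheta)-C(\kappa)\pmod\ell .\tag{6}$$
If $\nu=\vartheta$, then $\xi$ is also an eigenvector of $c_{V,V}\otimes1$. By the braid relation its eigenvalue is $t$. In that case $t^2=\theta_\lambda/\theta_\vartheta^2$, and so
$$2C(\lambda)\equiv3C(\vartheta)\pmod\ell .\tag{7}$$

*Type $F_4$.* Only $\lambda=\omega_3$ remains. Take $\nu=\vartheta$. We have $C(\omega_3)=24$, $C(\vartheta)=12$ and $\ell\ge20$, contradicting (7).

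*Type $E_8$.* Here $\ell\ge32$. The possible $\kappa$ are $\omega_8,\omega_1,\omega_7,2\omega_8$, with $C(\kappa)=30,48,60,62$. Congruence (7) fails for $\lambda=\omega_1$ and $\lambda=\omega_7$, so $\epsilon_1=\epsilon_7=1$.

Treat the remaining weights in the following order. In each row $\nu\in\Lambda$, and $g$ is already known to be trivial on $Z_\nu$.

| $\lambda$ | $\nu$ | the root $\lambda-\nu$ in terms of $\alpha_1,\dots,\alpha_8$ | $C(\lambda)-C(\nu)$ |
|---|---|---|---|
| $\omega_2$ | $\omega_1$ | $(1,3,3,5,4,3,2,1)$ | $24$ |
| $\omega_6$ | $\omega_1+\omega_8$ | $(0,1,1,2,2,2,1,0)$ | $10$ |
| $\omega_3$ | $\omega_6$ | $(1,1,2,2,1,0,0,0)$ | $8$ |
| $\omega_5$ | $\omega_1+\omega_7$ | $(0,1,1,2,2,1,0,0)$ | $8$ |
| $\omega_4$ | $\omega_1+\omega_6$ | $(0,1,1,2,1,0,0,0)$ | $6$ |

The right side of (6) belongs to $\{30,12,0,-2\}$. Since $\ell\ge32$, every row contradicts (6). ∎

### 4.3. Conclusion

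We show by induction on length that, for the normalized $g$, every closed path has holonomy one.

Take a closed path of length $n\ge2$. The space $\operatorname{Hom}(\mathbf 1,X)$ is spanned by composites of fusion vectors along walks $0,\mu^1,\dots,\mu^{n-1},0$ in $\Lambda$. Here $\mu^1,\mu^{n-1}\in S$. Each step either lies in $WS$ or, when $P=Q$, is stationary and uses a vector of some $Z_\mu$. By (H) and Lemma 7, our holonomy equals the holonomy of one such walk with its stationary steps deleted.

Replace the two steps $\mu^{n-1}\to0\to\mu^1$ of this walk by the single step $\mu^{n-1}\to\mu^1$, or by nothing if these weights coincide. By (5), the holonomy does not change. The new closed path is shorter than $n$, so the induction applies.

By connectedness, there is $u:\Lambda\to\mathbb C^\times$ with $u_0=1$ and $g(\lambda,\nu)=u_\lambda/u_\nu$ whenever $\nu-\lambda\in WS$. By (5), $u_\mu=1$ for $\mu\in S$. Thus $g$ and $\delta u$ agree on all $H^\nu_{\lambda\mu}$ with $\mu\in S$. Lemma 6 gives $g=\delta u$, which proves Theorem C. ∎

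## 5. Descent and classification

Let $H_1,\dots,H_n$ be all the one-dimensional fusion spaces. An element of $\mathcal G$ that is trivial on them is trivial, by Lemma 6 and the relation $g\,z_{\lambda,i}=\epsilon_iz_{\lambda,i}$. Thus
$$\mathcal G\ \text{ is a closed subgroup of the torus }\ \mathbb T=\textstyle\prod_eGL(H_e)=(\mathbb C^\times)^n.\tag{8}$$

**Proposition 8.** *Let $K$ be a subfield of $L=\mathbb Q_{2\ell}$. If $\operatorname{Aut}(\mathbb C/K)\subset\Sigma$, then $\mathcal C$ has a split $K$-form.*

*Proof.* By (8), $\mathcal G$ is the kernel of a surjective monomial map $\chi:\mathbb T\to(\mathbb C^\times)^r$. Fix Galindo's split $L$-form, and choose nonzero $L$-rational vectors $y_e\in H_e$.

Let $\sigma\in\operatorname{Aut}(\mathbb C/K)$. For a $\sigma$-symmetry $g$, write $gy_e=t_e(g)y_e$. Then $t(gg')=t(g)\,\sigma(t(g'))$. The element $b(\sigma)=\chi(t(g))$ depends only on $\sigma$. It is a $1$-cocycle that is trivial on $\operatorname{Aut}(\mathbb C/L)$, so it comes from a cocycle of $\operatorname{Gal}(L/K)$ with values in $(L^\times)^r$.

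By Hilbert's Theorem 90, $b(\sigma)=a/\sigma(a)$ for some $a\in(L^\times)^r$. Choose $s\in\mathbb T$ with algebraic coordinates and $\chi(s)=a$, and replace $y_e$ by $s_ey_e$. Now $t(g)\in\mathcal G$ for every $g$. Hence each $\sigma$ has exactly one $\sigma$-symmetry $g_\sigma$ fixing all the $y_e$. Uniqueness gives $g_\sigma g_{\sigma'}=g_{\sigma\sigma'}$.

Let $L'/K$ be a finite Galois extension containing $L$ and the $s_e$. If $\sigma$ fixes $L'$, then $g_\sigma$ is the symmetry given by the $L$-form. So the $g_\sigma$ induce a semilinear action of $\operatorname{Gal}(L'/K)$ on the $L'$-rational vectors of each fusion space. Galois descent provides bases of invariant vectors. In these bases all associativity matrices have entries in $K$. ∎

**Proof of Theorem B, given Theorem A.** Fix a split $\mathbb F$-form. It consists of finitely many vector spaces together with tensors, namely the associativity maps and the unit vectors. Any other split form becomes isomorphic to it over $\mathbb C$, and hence over $\overline{\mathbb F}$. The equivalence classes are therefore in bijection with $H^1(\mathbb F,\mathcal G)$ [S, III.1.1].

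The embedding (8) is defined over $\mathbb F$, so $\mathcal G$ is a split diagonalizable group. By Theorem C, it is a split torus, except in type $D_{2m}$, where it is the product of a split torus and $\mu_2$. Split tori have trivial $H^1$, and $H^1(\mathbb F,\mu_2)=\mathbb F^\times/(\mathbb F^\times)^2$. ∎

In type $D_{2m}$, the nontrivial soft class is represented by a $\{\pm1\}$-valued cocycle, so it acts on every split form. Our count is therefore unchanged if, as in [G], equivalences must be compatible with the identifications of the complexifications.

## 6. The substitution $q\mapsto-q$

**Proposition 9.** *Let $\ell$ be even, and let $\sigma\in\operatorname{Aut}(\mathbb C)$ satisfy $\sigma(q)=-q$. Then $\sigma\in\Sigma$ if and only if $\mathfrak g$ is even.*

*Proof.* Let $\mathcal C_{-q}$ be the category constructed at $v=-q$. Applying $\sigma$ to matrix entries gives a label-preserving semilinear tensor equivalence $\mathcal C\to\mathcal C_{-q}$. So $\sigma\in\Sigma$ exactly when there is also a label-preserving linear one.

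*Step 1: comparing modules.* Choose a bimultiplicative map $\varepsilon:Q\times P\to\mathbb C^\times$ with
$$\varepsilon(\alpha_i,\alpha_j)=\begin{cases}(-1)^{(\alpha_i,\alpha_j)}&i<j,\\(-1)^{d_i}&i=j,\\1&i>j.\end{cases}$$
Put $\varepsilon'(\alpha,\mu)=(-1)^{(\alpha,\mu)}\varepsilon(\alpha,\mu)$. Then $\varepsilon'(\alpha,\beta)=\varepsilon(\beta,\alpha)$ for $\alpha,\beta\in Q$. On a weight space $M[\mu]$ define
$$E_i'=\varepsilon(\alpha_i,\mu)E_i,\qquad F_i'=\varepsilon'(\alpha_i,\mu)^{-1}F_i .$$
These operators satisfy the defining relations with parameter $-v$, for the following two reasons.

- The products $E_i'F_j'$ and $F_j'E_i'$ acquire the same scalar. For $i=j$ this scalar is $(-1)^{d_i(\mu_i-1)}$, which is the sign acquired by $[\mu_i]_i$ under $v\mapsto-v$.
- In a Serre relation, $(E_i')^aE_j'(E_i')^b$ acquires $(-1)^{a(\alpha_i,\alpha_j)}$ times a scalar independent of $a$. Its binomial coefficient acquires the same sign $(-1)^{d_iab}$, because $a+b=1-\langle\alpha_j,\alpha_i^\vee\rangle$. The same holds for the $F_i'$.

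On each weight space, the divided powers are multiplied by nonzero constants. These formulas thus define an isomorphism of Lusztig's modified integral forms over $\mathbb C[v^{\pm1}]$. Specializing gives an equivalence $M\mapsto M'$ from modules at $q$ to modules at $-q$. It preserves weights, Weyl modules and dual Weyl modules. Hence it preserves tilting modules and the ideal in (F1).

*Step 2: comparing tensor products.* Choose representatives of $P/Q$, including $0$. For representatives $\lambda^\circ,\mu^\circ$ and $\alpha,\beta\in Q$, put
$$f(\lambda^\circ+\alpha,\mu^\circ+\beta)=\varepsilon(\alpha,\mu^\circ+\beta)\,\varepsilon'(\beta,\lambda^\circ).$$
Then for all $\lambda,\mu\in P$ and $\alpha\in Q$,
$$f(\lambda+\alpha,\mu)=\varepsilon(\alpha,\mu)f(\lambda,\mu),\qquad f(\lambda,\mu+\alpha)=\varepsilon'(\alpha,\lambda)f(\lambda,\mu).\tag{9}$$
By (9) and the coproduct formulas, multiplication by $f(\lambda,\mu)$ on $M[\lambda]\otimes N[\mu]$ intertwines the generators on $M'\otimes N'$ and $(M\otimes N)'$. This is an identity for generic $v$, so it also holds for divided powers.

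Again by (9), the function
$$\Omega(\lambda,\mu,\nu)=\frac{f(\mu,\nu)\,f(\lambda,\mu+\nu)}{f(\lambda+\mu,\nu)\,f(\lambda,\mu)}$$
depends only on classes modulo $Q$. We conclude that $\mathcal C_{-q}$ is $\mathcal C$ with its associator multiplied by the $3$-cocycle $\Omega^{\pm1}$ of $P/Q$. The sign of the exponent plays no role.

*Step 3: the equivalence exists exactly when $[\Omega]=1$.* If $\Omega$ is a coboundary, there is a label-preserving equivalence. Conversely, suppose there is one, and assume $P\ne Q$. It rescales the vectors $\phi_{\varpi_a,\varpi_{a+b}}$ by scalars $\psi(a,b)$.

Consider the entry of the associativity matrix on
$$\operatorname{Hom}(V_{\varpi_{a+b+c}},V_{\varpi_a}\otimes V_{\varpi_b}\otimes V_{\varpi_c})$$
with intermediate labels $\varpi_{a+b}$ and $\varpi_{b+c}$. It is nonzero by Proposition 4. Comparing this entry in the two categories gives $\Omega=(\delta\psi)^{\pm1}$.

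*Step 4: computing $[\Omega]$.* The group $P/Q$ is cyclic or $(\mathbb Z/2)^2$. In both cases, classes in $H^3(P/Q,\mathbb C^\times)$ are detected on cyclic subgroups. Let $\lambda$ have order $m$ modulo $Q$. The restriction of $[\Omega]$ to the subgroup it generates is trivial exactly when the following number equals one:
$$\prod_{j=0}^{m-1}\Omega(\lambda,j\lambda,\lambda)=\frac{f(\lambda,m\lambda)}{f(m\lambda,\lambda)}=(-1)^{m(\lambda,\lambda)}.$$
The values of $m(\lambda,\lambda)$ are as follows.

| type | $\lambda$ | $m(\lambda,\lambda)$ |
|---|---|---|
| $A_n$ | $\omega_1$ | $n$ |
| $B_n$ | $\omega_n$ | $n$ |
| $C_n$ | $\omega_1$ | $2$ |
| $D_n$, $n$ odd | $\omega_n$ | $n$ |
| $D_n$, $n$ even | $\omega_1,\ \omega_{n-1},\ \omega_n$ | $2,\ n/2,\ n/2$ |
| $E_6$ | $\omega_1$ | $4$ |
| $E_7$ | $\omega_7$ | $3$ |

Thus $[\Omega]$ is trivial exactly when $\mathfrak g$ is even. ∎

## 7. Proof of Theorem A

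### 7.1. Two invariants

Suppose that $\mathcal C$ has a split $\mathbb F$-form. Then $\mathbb F$ contains the dimension of every self-dual simple object $X$. Indeed, choose duality maps $\mathbf 1\to X\otimes X\to\mathbf 1$ over $\mathbb F$ that satisfy the zigzag identities. Their composite is $\pm\dim X$.

For the second invariant, let $X_1,X_2,X_3,Y$ be simple, and suppose that
$$H=\operatorname{Hom}(Y,X_1\otimes X_2\otimes X_3)$$
is two-dimensional. Let $t_{12}$ and $t_{23}$ be the operators on $H$ induced by the twists of $X_1\otimes X_2$ and $X_2\otimes X_3$. Let $t_{13}$ be the twist of $X_1\otimes X_3$, conjugated by $1\otimes c_{X_3,X_2}$. Expanding the twist of the triple product by the ribbon axiom gives the lantern relation
$$t_{13}\,t_{23}\,t_{12}=\Theta,\qquad\text{where }\ \Theta=\theta_{X_1}\theta_{X_2}\theta_{X_3}\theta_Y .$$

Suppose that $t_{12}$ and $t_{23}$ both have eigenvalues $a_1\ne a_2$, and that $t_{13}$ has eigenvalues $b_1,b_2$. Let $\tau$ be the trace of the product of the $a_1$-eigenprojections of $t_{12}$ and $t_{23}$. These are isotypic projections, so they are defined over $\mathbb F$, and $\tau\in\mathbb F$. Taking traces in $t_{23}t_{12}=\Theta\,t_{13}^{-1}$ gives
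$$2a_1a_2+(a_1-a_2)^2\,\tau=\Theta\,(b_1^{-1}+b_2^{-1}).\tag{10}$$

**Lemma 10.** *If $(\mathfrak g,k)$ is not exceptional and $\mathcal C$ has a split $\mathbb F$-form, then $\mathbb Q_\ell\subset\mathbb F$.*

*Proof.* We distinguish three cases.

*Case 1.* Suppose there is a short simple root $\alpha=\alpha_i$ such that $\omega=\omega_i$ satisfies $2\omega\in\Lambda$ and $3\omega-\alpha\in\Lambda$. This holds:

- for $k\ge3$ and $\mathfrak g\ne E_8$, since some such $\omega_i$ has level one;
- for $k=2$ in types $A$ and $C$, with $i=1$;
- for $k\ge5$ in type $E_8$, with $i=8$.

Take $X_1=X_2=X_3=V_\omega$ and $Y=V_{3\omega-\alpha}$. The only possible intermediate weights are $2\omega$ and $2\omega-\alpha$. Each contributes one dimension to $H$, by Lemma 1(a).

Put $a=\theta_{2\omega}q^{-2}$. By (F3), each $t_{ij}$ has eigenvalues $aq^{\pm2}$, and $\Theta=a^3$. Since $\ell\ge3$, the eigenvalues are distinct. Equation (10) gives $\tau=(q+q^{-1})^{-2}$. Hence $q^2+q^{-2}\in\mathbb F$.

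*Case 2.* Let $\mathfrak g=\mathfrak{so}_N$ be of type $B_n$ or $D_n$, with $k=2$. Take $X_1=X_3=V_{\omega_1}$ and $X_2=Y=V_{\omega_n}$. We have
$$V_{\omega_1}\otimes V_{\omega_n}=V_{\omega'}\oplus V_{\omega_1+\omega_n},$$
where $\omega'=\omega_n$ in type $B$ and $\omega'=\omega_{n-1}$ in type $D$. Thus $\dim H=2$. The two contributing summands of $X_1\otimes X_3$ are the unit and the adjoint object.

Put $x=e^{2\pi i/N}$ and $a=\theta_{\omega_n}$. By (F3),
$$(a_1,a_2)=(a,-a),\qquad (b_1,b_2)=(1,x^{-2}),\qquad\Theta=a^2x^{-1}.$$
Equation (10) gives $4\tau-2=x+x^{-1}$, so $\mathbb Q_N\subset\mathbb F$. Finally $\mathbb Q_N=\mathbb Q_\ell$, since either $\ell=N$, or $\ell=2N$ with $N$ odd.

*Case 3.* The remaining pairs are listed below, each with a self-dual simple object. Here $[m]=\sin(m\pi/\ell)/\sin(\pi/\ell)$.

| pair | $\ell$ | object | dimension |
|---|---|---|---|
| $(C_n,1)$ | $2n+4$ | $V_{\omega_1}$ | $[2n+1]-1=2\cos(2\pi/\ell)$ |
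| $(E_6,2)$ | $14$ | $V_\vartheta$ | $\frac{[8][9][13]}{[3][4]}=2\cos(2\pi/\ell)$ |
| $(G_2,2)$ | $18$ | $V_\vartheta$ | $\frac{[2][7][12]}{[4][6]}=\frac1{2\sin(\pi/\ell)}$ |
| $(F_4,2)$ | $22$ | $V_\vartheta$ | $\frac{[3][8][13][18]}{[4][6][9]}=\frac1{2\sin(\pi/\ell)}$ |
| $(E_8,4)$ | $34$ | $V_\vartheta$ | $\frac{[20][24][31]}{[6][10]}=\frac1{2\sin(\pi/\ell)}$ |

In each row it follows that $\cos(2\pi/\ell)\in\mathbb F$. ∎

### 7.2. Non-exceptional pairs

Split forms persist under field extension. If $\ell$ is odd, then $\mathbb Q_\ell=\mathbb Q_{2\ell}$, and the theorem follows from Galindo's theorem and Lemma 10.

Let $\ell$ be even. The elements of $\operatorname{Aut}(\mathbb C/\mathbb Q_\ell)$ send $q$ to $\pm q^{\pm1}$. By Galindo's theorem, those sending $q$ to $q^{\pm1}$ belong to $\Sigma$.

If $\mathfrak g$ is even, Proposition 9 then gives $\operatorname{Aut}(\mathbb C/\mathbb Q_\ell)\subset\Sigma$. Proposition 8 provides a split form over $\mathbb Q_\ell$. By Lemma 10, every field carrying a split form contains this one.

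If $\mathfrak g$ is odd, suppose there is a split $\mathbb F$-form with $\cos(\pi/\ell)\notin\mathbb F$. Some $\sigma\in\operatorname{Aut}(\mathbb C/\mathbb F)\subset\Sigma$ moves $\cos(\pi/\ell)$. By Lemma 10, $\sigma(q)=-q^{\pm1}$. Composing with complex conjugation if necessary, we obtain an element of $\Sigma$ sending $q$ to $-q$. This contradicts Proposition 9. Hence $\mathbb Q_{2\ell}$ is the minimal field.

### 7.3. Exceptional pairs

At level one in types $A,D,E$, the category is pointed. It has a split real form, so its associator can be chosen with values $\pm1$ [G, §2.8]. It is therefore split over $\mathbb Q$.

The pairs $(B_n,1)$ and $(E_8,2)$ have Ising fusion rules. Such categories have $6j$-symbols in $\mathbb Q(\sqrt2)$ [TY], and a self-dual object of dimension $\sqrt2$.

The pairs $(F_4,1)$ and $(G_2,1)$ have Fibonacci fusion rules. Such categories are the two Yang–Lee categories [O], which are split over $\mathbb Q(\sqrt5)$. Here the nontrivial simple object is self-dual, of dimension $(1+\sqrt5)/2$.

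The fusion ring of $\mathcal C(E_7,2)$ is the product of an Ising ring and a Fibonacci ring. Since the category is braided, it is the Deligne product of the two corresponding subcategories. Its minimal field is thus $\mathbb Q(\sqrt2,\sqrt5)$.

Finally consider $(E_8,3)$, and put $s_m=\sin(m\pi/11)/\sin(\pi/11)$. The simple objects have labels $0,\omega_2,\omega_7,\omega_8,\omega_1$. They are self-dual, with respective dimensions
$$s_1,\dots,s_5\approx1,\ 1.92,\ 2.68,\ 3.23,\ 3.51 .$$
Since $s_2=2\cos(\pi/11)$, every field carrying a split form contains $\mathbb Q_{11}$.

Conversely, the self-duality of $V_{\omega_2}$ defines a tensor functor to $\mathcal C$ from the idempotent-completed Temperley–Lieb category with loop value $\pm s_2$. For $m\le10$, the image of the Jones–Wenzl object $f_m$ has dimension $s_{m+1}$. In particular $f_{10}$ maps to zero. Since $f_{10}$ generates the negligible ideal [GW], the functor factors through the semisimple quotient. That quotient is split over $\mathbb Q(s_2)=\mathbb Q_{11}$.

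The images of $f_0,f_2,f_4,f_6,f_8$ have dimensions $s_1,s_3,s_5,s_4,s_2$. None of these numbers is a sum of two or more of them, even with repetitions. The five images are therefore exactly the five simple objects of $\mathcal C$. Thus $\mathcal C$ is equivalent to the even part of the semisimple quotient, and is split over $\mathbb Q_{11}$.

This completes the proof of Theorem A, and with it the proof of Theorem B. ∎
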